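\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem{paragr}{}[section]
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[The Mixing Criterion for Rank-One Transformations]{A Short Proof of the Mixing Criterion for Rank-One Transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Creutz and Silva that, for a rank-one transformation, mixing, rank-one uniform mixing and slice-ergodicity of the spacer sequence are equivalent. The original definition of slice-ergodicity omits a translation on each slice, which we restore. Two examples show that a correction is unavoidable: without the translation, the condition is neither necessary nor sufficient for mixing.
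\end{abstract}

\maketitle

\section{Introduction}

\begin{paragr}\textbf{Rank-One Mixing.}
A rank-one transformation is determined by its cuts and spacers, and one would like to recognize mixing from these numbers. Ornstein \cite{Or72} obtained the first mixing examples by choosing the spacers at random. Adams \cite{Ad98} proved that staircases are mixing when the cuts $r_n\to\infty$ and the heights $h_n$ satisfy $r_n^2/h_n\to0$. The extension to all staircases of finite measure is due to Ryzhikov \cite{Ry11a} and to Creutz and Silva \cite{CS10}.
\end{paragr}

\begin{paragr}\textbf{Spacer Criteria.}
Under a growth restriction, Creutz and Silva \cite{CS04} characterized mixing by a mean ergodic theorem along partial sums of the spacers. In \cite{CS06} they introduced slice-ergodicity in order to remove the restriction. Theorem 4 of that paper asserts that mixing, rank-one uniform mixing and slice-ergodicity are equivalent. Its proof sorts the partial sums, builds slices by a recursion, and follows each slice through three ranges of levels. Multiples of the heights and times near the next height are treated separately. Our comparisons are with the text of \cite{CS06}; the journal version is \cite{CS10}.
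\end{paragr}

\begin{paragr}\textbf{Our Result.}
We prove the three-way equivalence, with no growth restriction, as Theorem~\ref{T:main}. The idea is to divide a column into a fixed number $D$ of horizontal bands and to slice afresh for each band, grouping the subcolumns by how many subcolumns further on they land. Each band then costs one slice average, and the total error is about $1/D$. The proof occupies Sections~\ref{S:seq} and~\ref{S:main} and quotes no earlier result.
\end{paragr}

\begin{paragr}\textbf{A Correction.}
The statement printed in \cite{CS06} is false, so we must change one definition. In the proof of Theorem 3 there, each slice appears translated by its own power of $T$. These powers are then discarded, although all the slices lie under a single absolute value. We keep a translation in the definition; it is the term $\alpha_qh_n$ in \eqref{E:avg}. Section~\ref{S:examples}, which plays no part in the proof, shows that both implications between mixing and slice-ergodicity fail without it. The two mixing conditions are unchanged. Estimating the slices one at a time, as is done for the applications in \cite{CS06}, still proves mixing (Corollary~\ref{C:slices}).
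\end{paragr}

\begin{paragr}\textbf{Earlier Ideas.}
Approximating a power of $T$ by averages of powers, and passing to the next column for the points that leave through the top, go back to \cite{Or72} and are used in \cite{Ad98,CS04,CS06}. Grouping subcolumns into slices is the idea of \cite{CS06}. The closest relative of our bands is Ryzhikov's covering of a staircase column by ``rakes'' \cite{Ry11a}. The necessity of the criterion follows from two known arguments: that of Blum and Hanson \cite{BH60}, and the lemma on small returns, which is associated with Kalikow's theorem \cite{Ka84} and stated in \cite{Ry11c,Ry26}.
\end{paragr}

\section{Mixing Properties}

\begin{paragr}\textbf{Mixing.}
Throughout, $T$ is an invertible measure-preserving transformation of a standard probability space $(X,\mu)$. It is \textbf{mixing} if $\mu(T^tA\cap B)\to\mu(A)\mu(B)$ as $t\to\infty$ for all measurable $A$ and $B$. We write $\Z_N=\{0,\dots,N-1\}$, which is empty if $N\le0$, and
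\[
f_B=\chi_B-\mu(B),\qquad \rho_B(m)=\mu(T^mB\cap B)-\mu(B)^2 .
\]
\end{paragr}

\begin{paragr}\textbf{Sums of Translates.}
Bounding the $L^1$ norm by the $L^2$ norm and expanding the square gives, for any finite family of integers $e_j$,
\begin{equation}\label{E:BH}
\Big\|\sum_j f_B\circ T^{e_j}\Big\|_1^2\le\sum_{j,j'}|\rho_B(e_j-e_{j'})| .
\end{equation}
\end{paragr}

\section{Dynamical Sequences}

\begin{paragr}\textbf{Partial Sums and Positions.}
A \textbf{dynamical sequence} is an array of integers $s_{n,j}\ge0$, for $n\ge0$ and $j\in\Z_{r_n}$, where $r_n\to\infty$. Its partial sums are $s_{n,j}^{(\ell)}=s_{n,j}+\dots+s_{n,j+\ell-1}$, and its total at stage $n$ is $\Sigma_n=s_{n,0}^{(r_n)}$. Define \textbf{heights} and \textbf{positions} by
\[
h_0=1,\qquad h_{n+1}=r_nh_n+\Sigma_n,\qquad P_{n,j}=jh_n+s_{n,0}^{(j)}\quad(0\le j\le r_n).
\]
Thus $P_{n,r_n}=h_{n+1}$ and $P_{n,j+\ell}-P_{n,j}=\ell h_n+s_{n,j}^{(\ell)}$. When the stage is clear we write $h$, $r$, $\Sigma$ and $P_j$.
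\end{paragr}

\begin{paragr}\textbf{Slice-Ergodicity.}
\begin{definition}
A \textbf{\emph{slicing}} of stage $n$ consists of an integer $1\le k<r_n$, a partition of $\Z_{r_n-k}$ into slices $\Gamma_0,\dots,\Gamma_{Q-1}$, and integers $0\le\alpha_q<k$. Its \textbf{\emph{slice average}} is
\begin{equation}\label{E:avg}
\mathcal A f=\frac1{r_n}\sum_{q<Q}\sum_{j\in\Gamma_q}f\circ T^{\alpha_qh_n-s_{n,j}^{(k-\alpha_q)}} .
\end{equation}
The dynamical sequence is \textbf{\emph{slice-ergodic}} with respect to $T$ if $\|\mathcal A_nf_B\|_1\to0$ for every measurable $B$ and every choice of slicings, one for each large $n$, with $Q_n/r_n\to0$.
\end{definition}

The exponent in \eqref{E:avg} equals $kh-(P_{j+k-\alpha_q}-P_j)$. Let $\widetilde{\mathcal A}$ denote the \textbf{untranslated average}, obtained by deleting $\alpha_qh_n$. This is the average used in \cite{CS06}.

\begin{remark}
The other differences from \cite{CS06} are minor. We subtract $\mu(B)$ from every term, as the proofs there do; subtracting it only once makes the condition fail for every $T$ at $k_n=\lfloor r_n/2\rfloor$. Like those proofs, we do not ask $k_n$ or $Q_n$ to increase. Requiring $Q_n=o(r_n-k_n)$ gives the same notion, since $|\mathcal A_nf_B|\le(r_n-k_n)/r_n$. Finally, \cite{CS06} asks each slice to contain all $j$ for which $s_{n,j}^{(k)}$ lies in some interval. The interval may be empty, so this does not restrict the partition.
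\end{remark}
\end{paragr}

\section{Rank-One Transformations}

\begin{paragr}\textbf{Cutting and Stacking.}
The rank-one transformation with \textbf{spacer sequence} $\{s_{n,j}\}$ is built from columns $C_n$. The column $C_n$ has levels $I_{n,i}=T^iI_{n,0}$ for $i\in\Z_{h_n}$. To form $C_{n+1}$, cut $C_n$ into $r_n$ subcolumns of equal width, put $s_{n,j}$ new levels above the $j^{\text{th}}$, and stack the results in order. The part of $I_{n,i}$ in the $j^{\text{th}}$ subcolumn is then
\[
I_{n,i}^{[j]}=I_{n+1,\,P_{n,j}+i}.
\]
The total measure is assumed finite and is normalized to one. Hence $\mu(C_n)\to1$, and unions of levels of a column approximate every measurable set. The spacers $S_n=C_{n+1}\setminus C_n$ have measure $\Sigma_n\mu(I_{n+1,0})$, so
\begin{equation}\label{E:finite}
\frac{\Sigma_n}{r_nh_n}=\frac{\mu(S_n)}{\mu(C_n)}\to0 .
\end{equation}
\end{paragr}

\begin{paragr}\textbf{Rank-One Uniform Mixing.}
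For $h_n\le t<h_{n+1}$ put
\[
U_B(t)=\sum_{i<h_n}\big|\mu(T^tI_{n,i}\cap B)-\mu(I_{n,i})\mu(B)\big|
=\sum_{i<h_n}\Big|\int_{I_{n,0}}f_B\circ T^{t+i}\,d\mu\Big| .
\]
\begin{definition}[\cite{CS04}]
$T$ is \textbf{\emph{rank-one uniform mixing}} if $U_B(t)\to0$ as $t\to\infty$ for every measurable $B$.
\end{definition}
It suffices to check this for unions of levels, because $|U_B(t)-U_{B'}(t)|\le2\mu(B\triangle B')$.
\end{paragr}

\section{Mixing Sequence Theorem}\label{S:seq}

In this section $T$ is rank-one, $h_n\le t<h_{n+1}$, and $k=\lfloor t/h_n\rfloor+1$. Note that
\begin{equation}\label{E:range}
h\le(k-1)h\le t+i<(k+1)h\qquad\text{for all }i\in\Z_h .
\end{equation}

\begin{paragr}\textbf{Landing Slicings.}
For $a\in\Z_h$ and $j\in\Z_{r-k}$, let $\ell_a(j)$ be the largest $\ell\in\{1,\dots,k\}$ with $P_{j+\ell}\le P_j+t+a$, or $1$ if there is none. Put
\[
b_a(j)=P_j+t+a-P_{j+\ell_a(j)},\qquad
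\delta_B(t)=\max_{a\in\Z_h}\Big\|\frac1r\sum_{j\in\Z_{r-k}}f_B\circ T^{b_a(j)}\Big\|_1 .
\]
If $k<r$, the sets on which $\ell_a$ is constant, with $\alpha=k-\ell_a$, form a slicing. We call it a \textbf{landing slicing}. Its slice average is the function inside the norm composed with $T^{kh-t-a}$, and so has the same norm. If $k\ge r$, then $\delta_B(t)=0$.

\begin{lemma}\label{L:few}
If the spacer sequence is slice-ergodic, then $\delta_B(t)\to0$ as $t\to\infty$.
\end{lemma}
\begin{proof}
If $1\le\ell\le k-1-\Sigma/h$, then $P_{j+\ell}-P_j\le\ell h+\Sigma\le t$. Hence $k-2-\Sigma/h<\ell_a(j)\le k$. A landing slicing therefore has at most $\Sigma/h+3$ slices, which is $o(r_n)$ by \eqref{E:finite}. Apply slice-ergodicity, choosing at each stage the landing slicing whose average has the largest norm.
\end{proof}
\end{paragr}

\begin{paragr}\textbf{Bands.}
We first treat the subcolumns that $T^t$ keeps inside $C_{n+1}$. Put
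\[
V_B(t)=\sum_{i<h}\Big|\sum_{j\in\Z_{r-k}}\int_{I_{n,i}^{[j]}}f_B\circ T^t\,d\mu\Big| .
\]

\begin{lemma}\label{L:bands}
If $B$ is a union of levels of $C_n$ and $D$ is a positive integer, then
\[
V_B(t)\le D\,\delta_B(t)+\frac1D+\frac1{h_n}+\mu(X\setminus C_n).
\]
\end{lemma}
\begin{proof}
Let $L=\lceil h/D\rceil$, and let $Z$ be the union of $X\setminus C_n$ and the bottom $L$ levels of $C_n$. Write each $i\in\Z_h$ as $a+u$, where $a$ is a multiple of $L$ and $u\in\Z_L$. At most $D$ values of $a$ occur. For $j\in\Z_{r-k}$ we claim that
\begin{equation}\label{E:key}
\int_{I_{n,i}^{[j]}}f_B\circ T^t\,d\mu=\frac1r\int_{I_{n,u}}f_B\circ T^{b_a(j)}\,d\mu
\qquad\text{unless }T^tI_{n,i}^{[j]}\subseteq Z .
\end{equation}

By \eqref{E:range}, $P_j+t+i<P_{j+k+1}\le h_{n+1}$, so $T^tI_{n,i}^{[j]}$ is a level of $C_{n+1}$. If it is not contained in $Z$, it equals $I_{n,i'}^{[j']}$ for some $j'$ and some $L\le i'<h$. Then
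\[
P_j+t+a=P_{j'}+(i'-u),\qquad 0<i'-u<h .
\]
So $j'$ is the last index with $P_{j'}\le P_j+t+a$, and $1\le j'-j\le k$ by \eqref{E:range}. That is, $j'=j+\ell_a(j)$ and $i'=u+b_a(j)$. Since $f_B$ is constant on $I_{n,i'}$, both sides of \eqref{E:key} equal $\frac1r\int_{I_{n,i'}}f_B\,d\mu$. This proves the claim.

In the exceptional case the two sides differ by at most $\mu(I_{n,i}^{[j]})$, because the values of $f_B$ lie in an interval of length one. The exceptional sublevels are disjoint subsets of $T^{-t}Z$. Therefore
\[
V_B(t)\le\mu(Z)+\sum_a\sum_{u<L}\int_{I_{n,u}}\Big|\frac1r\sum_{j\in\Z_{r-k}}f_B\circ T^{b_a(j)}\Big|\,d\mu
\le\mu(Z)+D\,\delta_B(t).
\]
Finally, $\mu(Z)\le\mu(X\setminus C_n)+L/h$ and $L/h\le1/D+1/h$.
\end{proof}
\end{paragr}

\begin{paragr}\textbf{Mixing Sequences.}
\begin{theorem}\label{T:seq}
Let $B$ be a union of levels, and let $E$ be a set of positive integers containing $h_n$ for all large $n$. If $\delta_B(t)\to0$ along $E$, then $U_B(t)\to0$ along $E$.
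\end{theorem}
\begin{proof}
Letting $t\to\infty$ and then $D\to\infty$ in Lemma~\ref{L:bands} shows that $V_B(t)\to0$ along $E$. Adding the remaining subcolumns gives
\[
U_B(t)\le V_B(t)+\sum_{\substack{j\in\Z_r\\ j\ge r-k}}\ \sum_{i<h}\Big|\int_{I_{n+1,0}}f_B\circ T^{P_j+i+t}\,d\mu\Big| .
\]
For $t=h_n$ we have $k=2$, so the double sum is at most $2/r_n$. Hence $U_B(h_n)\to0$.

For general $t$, the exponents $P_j+i+t$ are distinct. They are less than $2h_{n+1}$, and at least $(r-k)h+(k-1)h=h_{n+1}-\Sigma-h$. Those that are at least $h_{n+1}$ give distinct terms of $U_B(h_{n+1})$. The others number at most $\Sigma+h$, and each contributes at most $\mu(I_{n+1,0})$. Thus
\[
U_B(t)\le V_B(t)+U_B(h_{n+1})+\mu(S_n)+1/r_n,
\]
which tends to zero along $E$.
\end{proof}
\end{paragr}

\section{Mixing Theorem}\label{S:main}

\begin{paragr}\textbf{Small Returns.}
Put
\[
M_n=\max_{m\ge1}\frac1{r_n}\#\big\{(j,j')\in\Z_{r_n}^2:P_{n,j'}-P_{n,j}=m\big\}.
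\]
\begin{lemma}\label{L:returns}
If the rank-one transformation $T$ is mixing, then $M_n\to0$.
\end{lemma}
\begin{proof}
Let $m_n$ attain the maximum; then $m_n\ge h_n$ for large $n$. Fix a level $I$ of some $C_N$, and let $n\ge N$. For each pair counted, $T^{m_n}$ carries the part of $I$ in subcolumn $j$ of $C_n$ onto the part in subcolumn $j'$. Hence $M_n\mu(I)\le\mu(T^{m_n}I\cap I)\to\mu(I)^2$. So $\limsup M_n\le\mu(I)$, and $\mu(I)$ is arbitrarily small.
\end{proof}
\end{paragr}

\begin{paragr}\textbf{The Criterion.}
\begin{theorem}\label{T:main}
Let $T$ be a rank-one transformation. These conditions are equivalent:
\begin{enumerate}
\item[(i)] $T$ is mixing;
\item[(ii)] $T$ is rank-one uniform mixing;
\item[(iii)] the spacer sequence of $T$ is slice-ergodic with respect to $T$.
\end{enumerate}
\end{theorem}
\begin{proof}
(iii)$\Rightarrow$(ii). Combine Lemma~\ref{L:few} with Theorem~\ref{T:seq}, taking $E$ to be all positive integers.

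(ii)$\Rightarrow$(i). If $A$ is a union of levels of $C_N$ and $t\ge h_N$, then
\[
|\mu(T^tA\cap B)-\mu(A)\mu(B)|\le U_B(t).
\]
Such sets $A$ approximate every measurable set.

(i)$\Rightarrow$(iii). Given $B$ and $\epsilon>0$, choose $K$ with $|\rho_B(m)|\le\epsilon$ for $|m|>K$. In any slicing of stage $n$, the exponents $kh-(P_{j+k-\alpha_q}-P_j)$ take each value at most $M_nr_n$ times. By \eqref{E:BH},
\[
\|\mathcal Af_B\|_1^2\le\epsilon+(2K+1)M_n,
\]
and Lemma~\ref{L:returns} finishes the proof.
\end{proof}
\end{paragr}

\begin{paragr}\textbf{One Slice at a Time.}
The translations disappear when each slice is estimated separately.
\begin{corollary}\label{C:slices}
A rank-one transformation is mixing if, for every union of levels $B$,
\[
\frac1{r_n}\sum_q\Big\|\sum_{j\in\Gamma_q}f_B\circ T^{-s_{n,j}^{(k-\alpha_q)}}\Big\|_1\to0
\]
uniformly over the landing slicings of stage $n$. In particular, it is mixing if this limit holds for every choice of slicings with $Q_n/r_n\to0$.
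\end{corollary}
\begin{proof}
The displayed quantity is at least $\|\mathcal Af_B\|_1$, so $\delta_B(t)\to0$. Apply Theorems~\ref{T:seq} and~\ref{T:main}. The last assertion follows from the count of slices in Lemma~\ref{L:few}.
\end{proof}

\begin{remark}
A sufficient condition of this form, for partitions ordered by the values of $s_{n,j}^{(k)}$, is Proposition 5.11 of \cite{CS10}, as quoted in \cite{Cr21}. If $s_{n,j}$ is nondecreasing in $j$, as for staircases, then $\ell_a$ is monotone and the landing slices are intervals ordered in this way. For general spacers they need not be so ordered, and we do not claim that ordered partitions suffice.
\end{remark}
\end{paragr}

\section{Specific Transformations}\label{S:examples}

We now show that Theorem~\ref{T:main} fails in both directions for the untranslated average.

\begin{paragr}\textbf{Relabelling Subcolumns.}
Passing to a subsequence of the columns does not change $T$. Neither does relabelling some subcolumns as spacers, provided the bottom one is retained and the proportions $\eta_n$ relabelled at stage $n$ are summable. To see this, replace $C_n$ by the set of its points that lie in no subcolumn relabelled at stage $n$ or later. This is a column of the same height, with measure $\mu(C_n)\prod_{m\ge n}(1-\eta_m)\to1$, so the new levels still approximate every measurable set. The retained subcolumns keep their positions.
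\end{paragr}

\begin{paragr}\textbf{A Mixing Example.}
We use Adams' theorem \cite{Ad98}: if $s_{n,j}=j$, $r_n\to\infty$ and $r_n^2/h_n\to0$, then the total measure is finite and $T$ is mixing.

\begin{proposition}
There is a mixing rank-one transformation with slicings such that $Q_n/(r_n-k_n)\to0$ and $\|\widetilde{\mathcal A}_nf_B\|_1\to\frac13\|f_B\|_1$ for every $B$. The slices are exactly the sets on which $s_{n,j}^{(k_n)}$ is constant.
\end{proposition}
\begin{proof}
Take the staircase with $r_0=r_1=2$ and $r_{n+2}=3h_n$. For $n\ge2$ we have $r_n\le h_n$, and so $h_{n+1}\le2r_nh_n$. Hence, for $n\ge3$,
\[
\frac{r_{n+2}^2}{h_{n+2}}\le\frac{9h_n}{r_{n+1}r_n}=\frac{h_n}{h_{n-1}h_{n-2}}\le\frac{2r_{n-1}}{h_{n-2}}\le\frac6{r_{n-3}}\to0,
\]
and $T$ is mixing.

Keep only the columns $C_n$ with $n$ divisible by $3$, and put $d=h_n$ and $R=r_nr_{n+1}$. The column $C_{n+3}$ contains $3d$ copies of $C_{n+2}$, which we call blocks. Block $q$ begins at height $qh_{n+2}+\binom q2$ and contains $R$ copies of $C_n$. Relabel the top copy as spacers in each block with $q<d$ or $q\ge2d$. The proportions $2/(3R)$ are summable, and the new cut number is $r=d(3R-2)$.

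Let $k=d(2R-1)$. Then $\Z_{r-k}$ indexes the copies retained in the blocks $q<d$. Let $\Gamma_q$ consist of the $R-1$ copies in block $q$. From any $j\in\Gamma_q$, the corresponding copy in block $q+2d$ is $k$ retained copies further on, and the one in block $q+d$ is $\ell_q=d(R-1)+q$ further on. A partial sum of $\ell$ new spacers is a difference of positions minus $\ell d$. Therefore
\begin{align*}
s_j^{(k)}&=2dh_{n+2}+\tbinom{2d}2+2dq-kd,\\
s_j^{(\ell_q)}&=dh_{n+2}+\tbinom d2+dq-\ell_qd=dh_{n+2}+\tbinom d2-d^2(R-1).
\end{align*}
The first value determines $q$, while the second is a constant $v$ independent of $j$ and $q$. With $\alpha_q=k-\ell_q$ we get $\widetilde{\mathcal A}f_B=\frac{R-1}{3R-2}\,f_B\circ T^{-v}$, and $Q/(r-k)=1/(R-1)\to0$.
\end{proof}

The same example shows that the condition of Corollary~\ref{C:slices}, imposed on all slicings with $Q_n/r_n\to0$, is not necessary for mixing.
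\end{paragr}

\begin{paragr}\textbf{A Non-Mixing Example.}
The next construction adapts Ryzhikov's algebraic spacers, and his passage from weak mixing to mixing \cite{Ry11b}.

\begin{proposition}
There is a rank-one transformation that is not mixing, although $\|\widetilde{\mathcal A}_nf_B\|_1\to0$ for every $B$ and every choice of slicings.
\end{proposition}
\begin{proof}
At stage $n$ let $p=p_n$ be the least odd prime with $p\ge h^{2/3}$, so that $p\le3h^{2/3}$. Let $x_j\in\Z_p$ be the residue of $\binom j2$, and take $r_n=2p$ and $s_{n,j}=p+x_{j+1}-x_j$. Then
\[
P_j=j(h+p)+x_j,\qquad h_{n+1}=2t_n,\quad\text{where }t_n=p(h+p).
\]
The measure is finite because $\sum p_n/h_n<\infty$. Also $p_n\ge h_{n-1}^{10/9}$, so $nh_{n-1}=o(p_n)$. Since $P_{j+p}=P_j+t_n$, we have $M_n\ge\frac12$, and $T$ is not mixing. From $x_{j+\ell}-x_j\equiv\ell j+\binom\ell2\pmod p$ we obtain:
\begin{itemize}
\item[$(*)$] if $0<\ell<2p$ and $\ell\ne p$, then $x_{j+\ell}-x_j$ lies in $(-p,p)$ and takes each value for at most two $j\in\Z_{2p}$.
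\end{itemize}
By approximation, we may fix a union of levels $B$.

\emph{Step 1: $T$ is weakly mixing.} Rank-one transformations are ergodic, so suppose that $g\circ T=\lambda g$ with $|g|=1$. Choose $g_n$ constant on the levels of $C_n$ with $\|g-g_n\|_1\to0$. Comparing consecutive subcolumns gives
\[
\frac{\mu(C_n)}{r}\sum_{j<r-1}|\lambda^{h+s_{n,j}}-1|\le2\|g-g_n\|_1\to0 .
\]
For $j<\lfloor p/2\rfloor$ we have $s_{n,j}=p+j$ unless $x_j+j\ge p$, which happens at most $p/8$ times. So $s_{n,j+1}=s_{n,j}+1$ for at least $p/4-2$ indices, and this forces $\lambda=1$. Consequently $\sum_{|m|<2p}|\rho_B(m)|=o(p)$.

\emph{Step 2: $\rho_B(t)\to0$ along $E=\bigcup_n\{t\in[h_n,h_{n+1}):|t-t_n|>3h_n\}$.} In a landing slicing, $\ell_a(j)$ differs from $\lfloor(t+a)/(h+p)\rfloor$ by at most one. So there are at most three slices, and $\ell_a(j)\ne p$ for large $t\in E$. By $(*)$ and \eqref{E:BH}, the sum over one slice has squared norm at most $4p\sum_{|m|<2p}|\rho_B(m)|=o(p^2)$. Thus $\delta_B(t)\to0$ along $E$. Theorem~\ref{T:seq} now applies, and $|\rho_B(t)|\le U_B(t)$ for large $t$.

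\emph{Step 3: relabelling.} At stage $n$, relabel as spacers the subcolumns with indices $\lfloor ip/n\rfloor$ for $0<i<n$. The proportions are summable. In the old numbering, the new partial sum from a retained subcolumn $j$ to a retained subcolumn $j+\ell$ is
\[
\ell p+x_{j+\ell}-x_j+ch,
\]
where $c\in\Z_n$ counts the relabelled subcolumns between them. For large $n$ these sums all lie in $[0,t_n/2]$.

Let $J$ be any interval of $6h_{n-1}+1$ integers. We count the $j$ from which some partial sum lies in $J$. Given $c$ and a value in $J$, there are at most two choices of $\ell$, and by $(*)$ each $\ell\ne p$ allows at most two $j$. If $\ell=p$, the sum is $p^2+ch$. Then $J$ determines $c$, which confines $j$ to one gap in the lower half, of length at most $p/n+1$. The count is therefore at most $4n\,\#J+p/n+1=o(p)$.

Now take any slicing of the new stage $n$, with partial sums $e_j$, and fix $\epsilon>0$. By Step 2, for large $n$ the inequality $|\rho_B(e_j-e_{j'})|>\epsilon$ forces $e_{j'}$ to lie within $3h_{n-1}$ of $e_j$ or of $e_j\pm t_{n-1}$. For each $j$, this leaves $o(p)$ indices $j'$. The new cut number is at least $p$, so \eqref{E:BH} gives $\|\widetilde{\mathcal A}f_B\|_1^2\le\epsilon+o(1)$.
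\end{proof}
\end{paragr}

\end{document}
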